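# Justification of the Godunov–Peshkov–Romenski model as a hyperbolization of the Navier–Stokes–Fourier equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Godunov–Peshkov–Romenski (GPR) model is a first-order system with stiff relaxation that is widely used in place of the compressible Navier–Stokes–Fourier (NSF) equations. The link between the two has so far been a formal expansion. We prove, in three dimensions and for large data, that the GPR solution exists on any compact time interval on which the NSF solution is smooth, provided the relaxation time $\tau$ is small. The two solutions differ by $O(\nu\tau)$ in Sobolev norms, where $\nu$ is the size of the viscosity. The estimate is sharp and uniform in $\nu$, so it covers both large wave speeds at fixed viscosity and fixed wave speeds. It extends to bounded weak entropy solutions. The GPR energy is not convex, and the proof rests on a corrected relative energy and on a comparison solution that satisfies the stiff equations exactly.

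## 1 Introduction

We give a rigorous error estimate for the hyperbolic model of viscous, heat-conducting fluids of Peshkov and Romenski [18] and Dumbser, Peshkov, Romenski, and Zanotti [8].

Let $\Omega=\mathbb T^3$. We denote the velocity by $v$ and collect the mass and entropy densities in $h=(\rho,\sigma)$. The internal energy density $E_0(h)$ is smooth on a convex open set $\mathcal O\subset(0,\infty)\times\mathbb R$. We assume that $E_0''$ is positive definite and that the temperature $\theta=\partial_\sigma E_0$ is positive, as for ideal and stiffened gases. The pressure is $p=h\cdot E_0'-E_0$. With $D_t=\partial_t+v\cdot\nabla$, $(\nabla v)_{ik}=\partial_kv_i$ and $D^\circ v=\operatorname{dev}\operatorname{sym}\nabla v$, where $\operatorname{dev}$ is the trace-free part, the NSF equations read

$$
\begin{gathered}
D_t\rho+\rho\operatorname{div}v=0,\qquad \rho D_tv+\nabla p=\operatorname{div}(2\mu D^\circ v),\\
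D_t\sigma+\sigma\operatorname{div}v-\operatorname{div}\frac{\kappa\nabla\theta}{\theta}=\frac{2\mu|D^\circ v|^2}{\theta}+\frac{\kappa|\nabla\theta|^2}{\theta^2}.
\end{gathered}\tag{1}
$$

The GPR model replaces the second-order terms by two relaxing fields: a distortion matrix $A$ with $\det A=\rho$, and a thermal impulse $J$. Two forms of the equation for $J$ are in use, and we treat both through a switch $\chi\in\{0,1\}$. With $G=A^TA$ and $j=\rho^{1-\chi}J$, the model is

$$
\begin{aligned}
&D_t\rho+\rho\operatorname{div}v=0,\qquad \rho D_tv=\operatorname{div}\Sigma,\\
&D_tA+A\nabla v=-\frac{k_1}{\tau}A\operatorname{dev}G,\\
&D_tj+(1-\chi)j\operatorname{div}v+\chi(\nabla v)^Tj+\nabla\theta=-\frac{k_2}{\tau}j,\\
&D_t\sigma+\sigma\operatorname{div}v+\operatorname{div}\frac q\theta=\frac{\rho}{\tau\theta}\left(k_1c^2|A\operatorname{dev}G|^2+k_2\alpha^2|J|^2\right),
\end{aligned}\tag{2}
$$

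with stress and heat flux

$$
\Sigma=-pI-c^2\rho\,G\operatorname{dev}G-\chi\alpha^2\rho\,J\otimes J,\qquad q=\alpha^2\theta\rho^\chi J .
$$

Here $c$ is the shear wave speed, $\alpha=ac$ with a fixed $a>0$, and $k_1,k_2$ are fixed smooth positive functions of $h$. The formal expansion of [8] predicts that (2) reduces to (1) for small $\tau$, with

$$
\mu=\nu\,\frac{\rho^{5/3}}{2k_1},\qquad \kappa=\nu\,\frac{a^2\theta\rho^{2\chi-1}}{k_2},\qquad \nu:=c^2\tau. \tag{3}
$$

With unit reference density and temperature, the model of [8] has $\chi=0$, $\tau=\tau_1$, $k_1=3\rho^{5/3}$ and $k_2=\tau_1\theta/(\tau_2\rho)$. This gives $\mu=c^2\tau_1/6$ and $\kappa=\alpha^2\tau_2$. The choice $\chi=1$ is the variational form of [17, 1].

We turn this prediction into a theorem. Our contributions are the following.

- We show that (2) is locally well-posed at small stress and heat flux, although its energy is not convex (Proposition 2).
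- We prove existence on the time interval of a given smooth NSF solution and an $O(\nu\tau)$ error bound in $H^m$, uniformly in $\nu$ (Theorem 8). The initial stress and heat flux need not satisfy the laws of Newton and Fourier. The rate is optimal (Proposition 11).
- We show that the bound also holds for bounded weak entropy solutions, with no restriction on their oscillation (Theorem 12).

**Related literature.** System (2) goes back to the elastoplastic model of Godunov and Romenski [12] and underlies many numerical methods, see, e.g., [8, 1, 22]. We know of no convergence proof for it. The symmetrization discussed in [8, 17] presupposes a convex energy. However, $|\operatorname{dev}A^TA|^2$ vanishes precisely on the multiples of orthogonal matrices, so it is not convex in any neighborhood of an equilibrium.

Viscous limits are well understood for relaxation systems with a suitable Friedrichs symmetrizer. Under the structural stability condition of Yong [25], Yang and Yong [23] justified the Chapman–Enskog approximation at fixed wave speeds with a second-order error. Limits at fixed viscosity were proved for simplified Maxwell laws [26, 16], recently uniformly in time [3], and for a heat-conducting model with a convex entropy [24]. The convective terms that frame indifference imposes on (2) prevent the Hessian of the energy from being a symmetrizer, see Lemma 1. For the isentropic upper-convected Maxwell model, Guan and Hu [13] handle the resulting loss of derivatives by working with small analytic data, and obtain the rate $O(\sqrt\tau)$.

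Our strategy comes from the work of Giesselmann, Leotta, Ranocha, and Schütz [10] on a hyperbolized Cahn–Hilliard equation, see also [11]. Within the relative energy method [4, 7], they do two things. They add a quadratic term to a non-convex energy and pay for its evolution with the dissipation. They also lift the limit solution so that the residuals with singular weights vanish. We need new versions of both steps. The use of null Lagrangians is borrowed from elastodynamics [5, 6, 9]. Boyaval [2] used an inelastic strain as an additional unknown to symmetrize Maxwell fluids, and our variable $N$ below is a linearized analogue.

**Structure of this article.** Sec. 2 describes the algebraic structure of (2), and Sec. 3 constructs the comparison solution. Sec. 4 contains the error estimate and its sharpness. Weak solutions are treated in Sec. 5, and Sec. 6 concludes.

## 2 Structure of the hyperbolic model

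We write $\|\cdot\|$ and $\|\cdot\|_n$ for the norms of $L^2(\Omega)$ and $H^n(\Omega)$.

The constraint $\det A=\rho$ is propagated by (2) because $\operatorname{tr}\operatorname{dev}G=0$. Hence $G=\rho^{2/3}e^B$ with $B$ symmetric and trace-free. Set $w=(j,B)$ and $z=(h,w)$. The non-kinetic energy density is

$$
E(z)=E_0(h)+c^2\Phi(\rho,w),\qquad \Phi=\tfrac{a^2}{2}\rho^{2\chi-1}|j|^2+\tfrac14\rho^{7/3}|\operatorname{dev}e^B|^2 .
$$

Primes denote derivatives with respect to $z$. Subscripts denote partial derivatives of scalar functions and components of vectors. For a matrix $L$, define

$$
\Gamma(z)L=(-h\operatorname{tr}L,\ \Gamma_w(w)L),\qquad \Gamma_w(w)L=\left(-(1-\chi)j\operatorname{tr}L-\chi L^Tj,\ \Gamma_B(B)L\right),
$$

where $\exp'(B)[\Gamma_B(B)L]=-e^B\operatorname{dev}L-(\operatorname{dev}L)^Te^B$. In particular, $\Gamma_B(0)\nabla v=-2D^\circ v$. Then (2) becomes

$$
\rho D_tv=\operatorname{div}\Sigma(z),\qquad D_tz=\Gamma(z)\nabla v+\mathcal HE'(z)+\tau^{-1}\left(0,\,c^2\Pi,\,-r\right). \tag{4}
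$$

Here $\mathcal H\pi=(0,-\operatorname{div}\pi_j,-\nabla\pi_\sigma,0)$ is a skew-adjoint operator, $\Pi=\Phi_w\cdot r/\theta$, and

$$
r=\left(k_2j,\ 2k_1\rho^{2/3}\operatorname{dev}e^B\right)=\Lambda(h)w+O(|w|^2),\qquad \Lambda=\operatorname{diag}\left(k_2I,\ 2k_1\rho^{2/3}I\right).
$$

Conversely, given a smooth solution of (4), we solve the equation for $A$ in (2) as a linear transport equation with $G:=\rho^{2/3}e^B$. Then $A^TA$ and $G$ solve the same linear transport equation, so they agree if they do initially. Thus (2) and (4) are equivalent for smooth solutions.

Let $\partial_Lf=f'(z)\Gamma(z)L$. In the original variables, $\partial_Lh=-h\operatorname{tr}L$, $\partial_LA=-AL$ and $\partial_LJ=-\chi L^TJ$. These formulas give

$$
\Sigma:L=\partial_LE+E\operatorname{tr}L,\qquad \partial_L\partial_H-\partial_H\partial_L=\partial_{HL-LH}. \tag{5}
$$

By the first identity, (4) conserves $\int_\Omega(\frac12\rho|v|^2+E)$. The next lemma identifies the term $b$ by which $E''$ fails to symmetrize (4).

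**Lemma 1.** *Define $b(\zeta_w,L)=E_w\cdot(\Gamma_w'[\zeta_w]L+\zeta_w\operatorname{tr}L)$ and $n(H,L)=HL-H\operatorname{tr}L$, and define the matrix $S(z)$ by $S:L=E_w\cdot\Gamma_wL$. Then*

$$
\Sigma'[\zeta]:L=E''(\zeta,\Gamma L)+b(\zeta_w,L), \tag{6}
$$

$$
b(\Gamma_wL,H)-b(\Gamma_wH,L)=S:\left(n(H,L)-n(L,H)\right), \tag{7}
$$

$$
b((f,0),H)=\chi E_j\cdot(f\operatorname{tr}H-H^Tf)\qquad\text{for }f\in\mathbb R^3. \tag{8}
$$

*Proof.* Differentiating the first identity in (5) gives (6), since the two terms containing $E_h$ cancel. By (6), the symmetry of $E''$, and (5), the left side of (7) equals

$$
\partial_L(\Sigma:H)-\partial_H(\Sigma:L)=\partial_{HL-LH}E+\partial_LE\operatorname{tr}H-\partial_HE\operatorname{tr}L=\partial_{n(H,L)-n(L,H)}E .
$$

The matrix $n(H,L)-n(L,H)$ is trace-free, so only $E_w$ contributes. This is (7). Identity (8) follows from the definition of $\Gamma_w$. ∎

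Fix $M\ge1$ and a compact convex set $\mathcal K'\subset\mathcal O$ with nonempty interior. We have $\Phi_{\rho\rho}=O(|w|^2)$, $\Phi_{\rho w}=O(|w|)$ and $\Phi_{ww}(\rho,0)>0$. Hence there is $\delta_0>0$ such that, for $c\ge1/M$, $h\in\mathcal K'$ and $c|w|\le\delta_0$,

$$
E''(\zeta,\zeta)\simeq|\zeta_h|^2+c^2|\zeta_w|^2,\qquad |b(\zeta_w,L)|\le Cc^2|w||\zeta_w||L|, \tag{9}
$$

with constants independent of $c$.

We use the following classical result ([21, Sec. 5.2], see also [15, Ch. 7]). Consider $\partial_tV+\sum_k\mathsf A_k(V)\partial_kV=\mathsf f(V)$ on a torus, with smooth coefficients. Suppose that there is a symmetric positive definite matrix, smooth in $(V,\xi)$ for $|\xi|=1$, that symmetrizes $\sum_k\xi_k\mathsf A_k(V)$. Then smooth data give a unique local smooth solution, which persists while its $C^1$ norm is bounded. If the hypotheses hold only on a convex open set of states, a cutoff gives the same conclusion while $V$ stays in a compact subset of it.

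**Proposition 2.** *After decreasing $\delta_0$, independently of $c\ge1/M$, system (4) has such a symmetrizer on $\mathcal U=\{h\in\operatorname{int}\mathcal K',\ c|w|<\delta_0\}$. In particular, it is locally well-posed there.*

*Proof.* Up to sign and a multiple of the identity, the symbol of (4) is

$$
\mathsf A(u,\zeta)=\left(\rho^{-1}\Sigma'[\zeta]\xi,\ \Gamma(u\otimes\xi)+\mathcal H_\xi E''\zeta\right),
$$

where $\mathcal H_\xi\pi=-(0,\xi\cdot\pi_j,\pi_\sigma\xi,0)$ is symmetric. Since $|\Gamma_B(0)(u\otimes\xi)|^2\ge2|u|^2$, the map $u\mapsto\Gamma_B(B)(u\otimes\xi)$ has a smooth left inverse for small $B$. Let $y$ be the image of $\zeta_B$ under this inverse, and put $H=y\otimes\xi$. For $V=(u,\zeta)$ and $\tilde V=(\tilde u,\tilde\zeta)$, define

$$
\mathsf S(\tilde V,V)=\rho\,\tilde u\cdot u+E''(\tilde\zeta,\zeta)+b(\zeta_w,\tilde H)+b(\tilde\zeta_w,H)-b(\Gamma_wH,\tilde H).
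$$

This form is symmetric by (7), because $n(y\otimes\xi,\tilde y\otimes\xi)=0$. It is positive definite for small $\delta_0$ by (9).

The matrix $H$ associated with $\mathsf AV$ is $u\otimes\xi$. Moreover, $b((\xi,0),\tilde y\otimes\xi)=0$ by (8). Using (6), we obtain

$$
\mathsf S(\tilde V,\mathsf AV)=\Sigma'[\zeta]:(\tilde u\otimes\xi)+\Sigma'[\tilde\zeta]:(u\otimes\xi)+E''\tilde\zeta\cdot\mathcal H_\xi E''\zeta,
$$

which is symmetric in $V$ and $\tilde V$. ∎

## 3 Asymptotic analysis of the relaxation equations

Write $Y=(v,h)$. Fix an integer $m\ge4$, a time $T>0$, and a compact set $\mathcal K\subset\mathcal O$. Choose $\mathcal K'$ with $\mathcal K$ in its interior. From now on we make three assumptions.

- **(A1)** The parameters satisfy $c\ge1/M$ and $\nu=c^2\tau\le M$.
- **(A2)** $\bar Y=(\bar v,\bar h)$ is a smooth solution of (1), (3) on $[0,T]$, with $\bar h\in\mathcal K$ and $\sup_t\|\bar Y\|_{C^{m+4}}\le M$.
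- **(A3)** The data for (2) are smooth, with $Y(0)=\bar Y(0)$, $\det A(0)=\rho(0)$ and $\|w(0)\|_{C^{m+1}}\le M\tau$.

Assumption (A3) allows any initial viscous stress and heat flux of size $O(\nu)$. It includes the usual initialization $A=\rho^{1/3}I$, $J=0$.

Constants, and the smallness required of $\tau$, depend only on $m,M,T,\mathcal K$ and the constitutive data $E_0,k_1,k_2,a$. They never depend on $c$ or $\nu$. Choose $\lambda>0$ with $\Lambda\ge3\lambda$ on $\mathcal K'$, and set

$$
g(t)=1+\tau^{-1}e^{-\lambda t/\tau},\qquad\text{so that}\qquad\int_0^Tg\,dt\le T+\lambda^{-1}.
$$

Let $\bar D_t=\partial_t+\bar v\cdot\nabla$. The formal expansion suggests $w\approx\tau w_1$, where

$$
w_1=-\Lambda(\bar h)^{-1}\left(\nabla\bar\theta,\ 2D^\circ\bar v\right).
$$

We compare instead with the exact solution of the relaxation equations along the NSF flow:

$$
\bar D_t\bar w=\Gamma_w(\bar w)\nabla\bar v-(\nabla\bar\theta,0)-\tau^{-1}r(\bar h,\bar w),\qquad\bar w(0)=w(0). \tag{10}
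$$

**Proposition 3.** *For small $\tau$, (10) has a smooth solution on $[0,T]$, and*

$$
\|\bar w\|_{C^{m+1}}\le C\tau,\qquad\|\bar w-\tau w_1\|_{C^{m+1}}\le C\tau^2g(t). \tag{11}
$$

*The pair $(\bar Y,\bar w)$ solves (4) up to a residual $\mathcal R$ that appears only in the momentum and entropy equations and satisfies $\|\mathcal R(t)\|_m\le C\nu\tau g(t)$.*

**Remark 4.** With $\tau w_1$ in place of $\bar w$, the equation for $w$ would carry a residual of size $\tau$. That equation has weight $c^2$ in the energy, and the estimates below would give only $O(\sqrt\nu\,\tau)$. The choice (10) removes this residual and also captures the initial layer.

*Proof of Proposition 3.* Write $\bar w=\tau(w_1+d)$. Then $\|d(0)\|_{C^{m+1}}\le C$, and

$$
\bar D_td+\frac{\Lambda d}{\tau}=-\bar D_tw_1+\frac{\Gamma_w(\bar w)-\Gamma_w(0)}{\tau}\nabla\bar v-\frac{r(\bar h,\bar w)-\Lambda\bar w}{\tau^2}.
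$$

By (1) and (A2), $\bar D_tw_1$ is bounded in $C^{m+1}$. By Taylor's formula, the right side is therefore a function of $(t,x,d)$ whose $(x,d)$-derivatives up to order $m+1$ are bounded for bounded $d$, uniformly in $\tau\le1$.

As long as $|d|\le\|d(0)\|_\infty+1$, integration along the flow of $\bar v$ gives $|d|\le\|d(0)\|_\infty e^{-3\lambda t/\tau}+C\tau$. For small $\tau$, the solution thus exists on $[0,T]$, and $\|d\|_\infty\le C\tau g$.

Suppose that $\|d\|_{C^{l-1}}\le C\tau g$ for some $1\le l\le m+1$. Since $\tau g\le2$, differentiating $l$ times gives

$$
\left|\bar D_t\nabla^ld+\tau^{-1}\Lambda\nabla^ld\right|\le C\left(1+|\nabla^ld|+\tau^{-1}\|d\|_{C^{l-1}}\right)\le C|\nabla^ld|+Cg .
$$

For small $\tau$, this implies

$$
\|\nabla^ld(t)\|_\infty\le Ce^{-2\lambda t/\tau}+C\int_0^te^{-2\lambda(t-s)/\tau}g(s)\,ds\le C\tau g(t).
$$

So (11) follows by induction.

Now insert $\bar w=\tau w_1+O(\tau^2g)$ into the fluxes and use (3). At $\bar z=(\bar h,\bar w)$, up to errors $O(\nu\tau g)$ in $C^{m+1}$,

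$$
\Sigma+\bar pI\approx-c^2\bar\rho^{7/3}\bar B\approx2\mu D^\circ\bar v,\qquad E_j\approx-\frac{\kappa\nabla\bar\theta}{\bar\theta},\qquad\frac{c^2\Pi}{\tau}\approx\frac{2\mu|D^\circ\bar v|^2}{\bar\theta}+\frac{\kappa|\nabla\bar\theta|^2}{\bar\theta^2}. \tag{12}
$$

Comparing (4) with (1) gives the bound on $\mathcal R$. ∎

## 4 Relative energy analysis

Let $(Y,w)$ be a smooth solution of (4) on $[0,T']\subset[0,T]$, with values in $\mathcal U$, such that

$$
\|Y-\bar Y\|_m\le1,\qquad\|w-\bar w\|_m\le\tau. \tag{13}
$$

Then $Y$ and $w/\tau$ are bounded in $H^m\subset C^2$. The coefficients of $b$ have size $c^2|w|\le C\nu$. We first show that their material derivatives have the same size after integration in time.

**Lemma 5.** *Under (13), $|D_th|+|D_tw|\le C$ and $|D_tw|\le C\tau g$. Consequently,*

$$
|b|+|\nabla S|+|\nabla E_j|\le C\nu,\qquad|D_tb|\le C\nu g. \tag{14}
$$

*Proof.* The quantities $\Sigma+pI$, $E_j$ and $c^2\Pi/\tau$ are $O(\nu)$ in $H^m$. By (4), $D_tY$ is bounded in $H^{m-1}\subset C^1$, and $\dot w=D_tw$ is bounded. Since $D_t\partial_k=\partial_kD_t-\partial_kv\cdot\nabla$, the quantities $D_t\nabla v$ and $D_t\nabla\theta$ are bounded too. Applying $D_t$ to the equation for $w$ gives

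$$
D_t\dot w+\frac{\Lambda\dot w}{\tau}=\Gamma_w'[\dot w]\nabla v+\Gamma_wD_t\nabla v-(D_t\nabla\theta,0)-\frac{\partial_hr\,D_th+(\partial_wr-\Lambda)\dot w}{\tau}.
$$

The right side is bounded, because $\partial_hr$ and $\partial_wr-\Lambda$ are $O(|w|)=O(\tau)$. Hence $|\dot w|\le C(e^{-\lambda t/\tau}+\tau)=C\tau g$. Finally, $b$, $S$ and $E_j$ are $c^2$ times fixed smooth functions of $z$ that vanish at $w=0$, which gives (14). ∎

Consider a smooth solution $(u,\zeta)$ of the linear system

$$
\begin{aligned}
\rho D_tu&=\operatorname{div}(\Sigma'[\zeta])+f_v,\\
D_t\zeta&=\Gamma\nabla u+\mathcal H(E''\zeta)-\tau^{-1}(0,\Lambda\zeta_w)+(f_h,f_w),
\end{aligned}\tag{15}
$$

with coefficients evaluated at $(Y,w)$. We introduce a displacement $y$, its gradient $H$, and an inelastic strain $N$ by

$$
D_ty=u,\quad y(0)=0,\qquad H=\nabla y,\qquad N=\zeta_B-\Gamma_BH .
$$

With a constant $K$ fixed below, the corrected relative energy is

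$$
\eta=\int_\Omega\left(\tfrac12\rho|u|^2+\tfrac12E''(\zeta,\zeta)+b(\zeta_w,H)-\tfrac12b(\Gamma_wH,H)+K\nu|N|^2\right)dx. \tag{16}
$$

We also set

$$
\mathcal X=\|u\|^2+\|\zeta_h\|^2+c^2\|\zeta_w\|^2+\nu\|H\|^2,\qquad\mathcal D=\frac{c^2}{\tau}\|\zeta_w\|^2 .
$$

**Remark 6** (On the corrected energy). The first two terms of (16) produce $-\int b(\zeta_w,\nabla u)$, which loses a derivative. The next two cancel this term but are indefinite. The last term restores positivity, and its evolution contains no derivative of $u$ or $\zeta$.

**Proposition 7.** *There are $K,\gamma>0$ such that, under (13) and for small $\tau$, we have $\eta\simeq\mathcal X$ and*

$$
\frac{d\eta}{dt}+\gamma\mathcal D\le C\left(g\eta+\|(f_v,f_h)\|\sqrt\eta+\nu\|f_w\|^2\right). \tag{17}
$$

*Proof.* **Positivity.** On the torus, $\|D^\circ y\|^2=\frac12\|\nabla y\|^2+\frac16\|\operatorname{div}y\|^2$. Since $B=O(\tau)$, it follows that

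$$
\|H\|\le\|\Gamma_BH\|\le\|N\|+\|\zeta_w\|.
$$

The two terms containing $b$ in (16) are thus bounded by $C_1\nu(\|\zeta_w\|^2+\|N\|^2)$. Take $K=C_1+1$. As $\nu\|\zeta_w\|^2=\tau c^2\|\zeta_w\|^2$, (9) gives $\eta\simeq\mathcal X$ for small $\tau$.

In the rest of the proof, $\mathrm{Err}$ denotes any quantity bounded in absolute value by

$$
C\left(g\mathcal X+\sqrt{\mathcal D\mathcal X}+\|(f_v,f_h)\|\sqrt{\mathcal X}+\sqrt\nu\,\|f_w\|\left(\sqrt{\mathcal D}+\sqrt{\mathcal X}\right)\right).
$$

Since $c^2\|\zeta_w\|=\sqrt{\nu\mathcal D}$ and $\nu\le M$,

$$
c^2\|\zeta_w\|\left(\|\zeta_h\|+\|H\|+\|N\|+\|f_w\|\right)=\mathrm{Err}. \tag{18}
$$

We differentiate (16) using $\frac d{dt}\int f=\int(D_tf+f\operatorname{div}v)$. The terms with $\operatorname{div}v$ are $O(\mathcal X)$.

**The Hessian part.** Test (15) with $(u,E''\zeta)$. The term with $\mathcal H$ vanishes by skew-adjointness, and (6) gives

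$$
\begin{aligned}
\frac d{dt}\int\tfrac12\left(\rho|u|^2+E''(\zeta,\zeta)\right)=\int\Big(&-b(\zeta_w,\nabla u)-\tau^{-1}E''(\zeta,(0,\Lambda\zeta_w))+\tfrac12(D_tE'')(\zeta,\zeta)\\
&+u\cdot f_v+E''(\zeta,(f_h,f_w))\Big)+O(\mathcal X).
\end{aligned}
$$

By Lemma 5, the $hh$-block of $D_tE''$ is $O(1+c^2|w|)=O(1)$, and its other blocks are $O(c^2)$. Also $E_{hw}=O(\nu)$, so $\tau^{-1}E_{hw}=O(c^2)$. Both $\Phi_{ww}(\rho,0)$ and $\Lambda$ are positive multiples of the identity on the $j$-block and on the $B$-block. Hence $\Phi_{ww}(\zeta_w,\Lambda\zeta_w)\ge2\gamma|\zeta_w|^2$ for some $\gamma>0$ and small $\tau$. With (18),

$$
\frac d{dt}\int\tfrac12\left(\rho|u|^2+E''(\zeta,\zeta)\right)\le-\int b(\zeta_w,\nabla u)-2\gamma\mathcal D+\mathrm{Err}. \tag{19}
$$

**The correction.** Put $\vartheta=(E''\zeta)_\sigma=\theta'(h)\zeta_h$. Then

$$
D_tH=\nabla u-H\nabla v,\qquad D_t\zeta_w=\Gamma_w\nabla u-(\nabla\vartheta,0)-\tau^{-1}\Lambda\zeta_w+f_w. \tag{20}
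$$

By Lemma 5, the terms with $D_tb$, $D_t\Gamma_w$ or $H\nabla v$ contribute $O(g\mathcal X)$. Furthermore,

$$
\int\left|b(f_w-\tau^{-1}\Lambda\zeta_w,H)\right|\le C\left(\nu\|f_w\|+c^2\|\zeta_w\|\right)\|H\|=\mathrm{Err}.
$$

Therefore

$$
\begin{aligned}
\frac d{dt}\int\left(b(\zeta_w,H)-\tfrac12b(\Gamma_wH,H)\right)={}&\int b(\zeta_w,\nabla u)+\frac12\int\left(b(\Gamma_w\nabla u,H)-b(\Gamma_wH,\nabla u)\right)\\
&-\int b((\nabla\vartheta,0),H)+\mathrm{Err}.
\end{aligned}\tag{21}
$$

By (7) and (8), the second and third integrals on the right pair $S$ or $E_j$ with the following divergences (summed over $k$):

$$
\begin{aligned}
n(\nabla u,\nabla y)_{il}&=\partial_k(u_i\partial_ly_k)-\partial_l(u_i\partial_ky_k),\\
n(\nabla y,\nabla u)_{il}&=\partial_l(u_k\partial_ky_i)-\partial_k(u_k\partial_ly_i),\\
(\nabla\vartheta\operatorname{tr}H-H^T\nabla\vartheta)_l&=\partial_l(\vartheta\,\partial_ky_k)-\partial_k(\vartheta\,\partial_ly_k).
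\end{aligned}
$$

After an integration by parts, (14) bounds these two integrals by $C\nu(\|u\|+\|\zeta_h\|)\|H\|\le C\mathcal X$.

**The inelastic strain.** By (20), $\nabla u$ cancels from the equation for $N$:

$$
D_tN=(f_w-\tau^{-1}\Lambda\zeta_w)_B+\Gamma_B(H\nabla v)-(D_t\Gamma_B)H .
$$

Hence

$$
\frac d{dt}\,\nu\|N\|^2\le C\left(\nu\|f_w\|+c^2\|\zeta_w\|\right)\|N\|+C\mathcal X=\mathrm{Err}. \tag{22}
$$

Add (19), (21) and $K$ times (22). The terms $\int b(\zeta_w,\nabla u)$ cancel, and Young's inequality gives (17). ∎

We can now state the main result.

**Theorem 8.** *There are $\tau_0,C>0$, depending only on $m,M,T,\mathcal K$ and the constitutive data, such that the following holds under (A1)–(A3) for $\tau\le\tau_0$. The GPR system (2) has a unique smooth solution on $[0,T]$, and*

$$
\sup_{[0,T]}\left(\|(\rho,v,\sigma)-(\bar\rho,\bar v,\bar\sigma)\|_m+c\|w-\bar w\|_m\right)+\frac c{\sqrt\tau}\|w-\bar w\|_{L^2(0,T;H^m)}\le C\nu\tau. \tag{23}
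$$

*Moreover, with $\mu$ and $\kappa$ evaluated at $\bar h$,*

$$
\int_0^T\left(\|\Sigma+pI-2\mu D^\circ\bar v\|_m+\|q+\kappa\nabla\bar\theta\|_m\right)dt\le C\nu\tau. \tag{24}
$$

**Remark 9** (The two regimes). If $\nu$ is fixed and $c\to\infty$, then $\bar Y$ does not depend on $\tau$. Assumption (A2) holds on every compact interval of its smooth existence, and the error is $O(c^{-2})$.

If $c$ is fixed and $\tau\to0$, as in the expansion of [8], the error is $O(\tau^2)$. This is one order smaller than the dissipative terms of (1). For fixed smooth data, (A2) then holds with $T$ and $M$ independent of $\nu$, by the usual $H^l$ estimate for symmetric hyperbolic–parabolic systems [14] with $l=m+6$. Indeed, the second-order terms dissipate a multiple of $\nu\|\nabla(v,\theta)\|_l^2$, which absorbs their commutators uniformly in $\nu$.

*Proof of Theorem 8.* For small $\tau$ the data lie in $\mathcal U$, because $c\tau=\sqrt{\nu\tau}$. Proposition 2 gives a local solution. We work on an interval $[0,T']$ on which (13) holds.

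**The error equations.** Set $\omega=w/\tau$. The functions $\Sigma+pI$ and $E_j$ are $c^2$ times fixed functions that vanish at $w=0$. The functions $\Pi$ and $r-\Lambda w$ vanish there to second order. Thus (4) has the quasilinear form

$$
\begin{aligned}
\partial_tY+\sum_k\left(\mathsf a_k(Y)+\nu\,\mathsf b_k(Y,\omega)\right)\partial_kY+\nu\sum_k\mathsf c_k(Y,\omega)\partial_k\omega&=\nu\,\mathsf p(Y,\omega),\\
D_tw+\sum_k\mathsf d_k(Y,w)\partial_kY+\Lambda(h)\omega&=\tau\,\mathsf r(Y,\omega).
\end{aligned}\tag{25}
$$

By Taylor's formula, the sans-serif coefficients and all their derivatives are bounded for $h\in\mathcal K'$ and bounded $(v,\omega)$, uniformly in $c$ and $\tau$.

Write $\delta Y=Y-\bar Y$ and $\delta w=w-\bar w=\tau\,\delta\omega$, and note that $\nu\,\delta\omega=c^2\delta w$. Subtract from (25) the equations for $(\bar Y,\bar w)$, keeping the coefficients on the left at $(Y,w)$. The pair $(\bar Y,\bar w/\tau)$ is bounded in $H^{m+1}$, and $H^m$ is an algebra. Hence the two resulting right sides are bounded in $H^m$ by

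$$
C\left(\|\delta Y\|_m+c^2\|\delta w\|_m+\|\mathcal R\|_m\right)\qquad\text{and}\qquad C\left(\|\delta Y\|_m+\|\delta w\|_m\right),
$$

respectively. The second bound contains no residual, by (10).

Apply $\partial^\beta$ with $|\beta|\le m$, and use $\|[\partial^\beta,\phi]f\|\le C\|\phi\|_m\|f\|_{|\beta|-1}$. Passing from the quasilinear form to the divergence form (15) adds only terms without derivatives of the error. These have size $O(|\partial^\beta\delta h|+c^2|\partial^\beta\delta w|)$ in the equations for $Y$, and $O(|\partial^\beta\delta h|)$ in the equation for $w$. It follows that $(u,\zeta)=\partial^\beta(v-\bar v,z-\bar z)$ solves (15) with zero data and

$$
\begin{aligned}
\|(f_v,f_h)\|&\le C\left(\|\delta Y\|_m+c^2\|\delta w\|_m+\nu\tau g\right),\\
\|f_w\|&\le C\left(\|\delta Y\|_m+\|\delta w\|_m+\tau^{-1}\|\delta w\|_{|\beta|-1}\right).
\end{aligned}\tag{26}
$$

The last term comes from $[\partial^\beta,\Lambda]\delta\omega$ and is absent for $\beta=0$.

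**Summation.** Let $\eta_\beta$ and $\mathcal D_\beta$ be the corresponding energies and dissipations. For $0<\varepsilon\le1$, set

$$
\eta_*=\sum_{|\beta|\le m}\varepsilon^{|\beta|}\eta_\beta,\qquad\mathcal D_*=\sum_{|\beta|\le m}\varepsilon^{|\beta|}\mathcal D_\beta.
$$

Since $\nu\tau^{-2}=c^2/\tau$, the last term of (26) contributes at most $C_2\varepsilon\mathcal D_*$ to the weighted sum of the inequalities (17). Here $C_2$ does not depend on $\varepsilon$. Fix $\varepsilon$ with $C_2\varepsilon\le\gamma/4$. Using $c^2\|\delta w\|_m\le C\sqrt{\nu\mathcal D_*}$ and Young's inequality for the remaining terms, we obtain

$$
\frac{d\eta_*}{dt}+\frac\gamma2\mathcal D_*\le Cg\left(\eta_*+\nu^2\tau^2\right),\qquad\eta_*(0)=0 .
$$

As $\int_0^Tg\le C$, Gronwall's lemma yields (23) on $[0,T']$.

**Continuation.** Because $\nu/c=c\tau=\sqrt{\nu\tau}\le\sqrt{M\tau}$, (23) implies

$$
\|\delta Y\|_m\le C\tau,\qquad\|\delta w\|_m\le C\tau^{3/2},\qquad c|w|\le C\sqrt\tau. \tag{27}
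$$

For small $\tau_0$, these bounds strictly improve (13). They also keep the solution bounded in $C^1$ and inside a compact subset of $\mathcal U$. By Proposition 2 and continuity, the solution and (23) extend to $[0,T]$.

Finally, $\Sigma+pI$ and $q$ differ from their values at $\bar z$ by at most $C(\nu\|\delta Y\|_m+c^2\|\delta w\|_m)$ in $H^m$. Since $c^2=\sqrt\nu\,c/\sqrt\tau$, (24) follows from (23) and (12). ∎

**Remark 10.** The distortion also converges. Suppose that $\|A(0)\|_{C^1}\le M$, and let $\bar A$ solve $\bar D_t\bar A+\bar A(\nabla\bar v-D^\circ\bar v)=0$ with $\bar A(0)=A(0)$. By (11) and (23), $k_1\tau^{-1}\operatorname{dev}G+D^\circ\bar v$ is $O(\tau)$ in $L^1(0,T;L^\infty)$, and $v-\bar v$ is $O(\tau)$ in $C^1$. Integrating the equation for $A-\bar A$ along the flow of $v$ gives $\|A-\bar A\|_\infty\le C\tau$.

The rate in (23) cannot be improved, because the relaxing fields store an energy of order $\nu\tau$. With $k_1,k_2$ evaluated at $\bar h$, define

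$$
Q(t)=\int_\Omega\left(\frac{\bar\rho\,|D^\circ\bar v|^2}{4k_1^2}+\frac{a^2\bar\rho^{2\chi-1}|\nabla\bar\theta|^2}{2k_2^2}\right)dx .
$$

**Proposition 11.** *Under the assumptions of Theorem 8,*

$$
\sup_{[0,T]}\|Y-\bar Y\|\ge C^{-1}\nu\tau\left(\max Q-\min Q-C\sqrt\tau\right).
$$

*If $w(0)=0$, the term $\min Q$ can be omitted.*

*Proof.* Let $\mathcal E(Y)=\int(\frac12\rho|v|^2+E_0(h))$. The NSF equations conserve $\mathcal E$, while (4) conserves $\mathcal E+c^2\int\Phi$. For $t\ge\sqrt\tau$, (11) and (27) give $w=\tau(w_1+O(\sqrt\tau))$. Hence, for such $t$,

$$
\mathcal E(\bar Y(t))-\mathcal E(Y(t))=\nu\tau\left(Q(t)+O(\sqrt\tau)\right)-c^2\int_\Omega\Phi\big|_{t=0}.
$$

The left side is at most $C\|Y-\bar Y\|$ in absolute value. We subtract this identity at two times, or use it at one time if $w(0)=0$. Since $Q$ is uniformly Lipschitz, restricting to $t\ge\sqrt\tau$ changes its extrema by $O(\sqrt\tau)$. ∎

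## 5 Weak entropy solutions

System (2) contains non-conservative products. We therefore define weak solutions in material coordinates $X$, with the plastic distortion as an unknown, as is customary in plasticity [19].

Let $x(t,X)$ be the motion, with $x(0,X)=X$ and $x-X$ periodic. Set $v=\partial_tx$, $F=\nabla_Xx$ and $\varrho=\rho(0,\cdot)$. The unknown is $U=(\varrho v,F,P,\ell,\varsigma)$, where

$$
h=\frac{(\varrho,\varsigma)}{\det F},\qquad A=PF^{-1},\qquad J=\begin{cases}\ell/\varrho,&\chi=0,\\F^{-T}\ell,&\chi=1.\end{cases}
$$

With $\psi=(\frac12\operatorname{dev}G,\ aJ/\sqrt2)$, the energy density is

$$
W(X,U)=\tfrac12\varrho|v|^2+\det F\,E_0(h)+c^2\varrho|\psi|^2 .
$$

Let $\Xi=\operatorname{cof}F$ if $\chi=0$, and $\Xi=I$ if $\chi=1$. In both cases $\operatorname{Div}\Xi=0$. By the Piola transformation, (2) becomes

$$
\partial_tU=\mathcal L_FW_U+\mathbf s, \tag{28}
$$

where

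$$
\begin{aligned}
\mathcal L_F\pi&=\left(\operatorname{Div}\pi_F,\ \nabla\pi_v,\ 0,\ -\operatorname{Div}(\pi_\varsigma\Xi),\ -\operatorname{Div}(\Xi^T\pi_\ell)\right),\\
\tau\mathbf s&=\left(0,\ 0,\ -k_1A(\operatorname{dev}G)F,\ -k_2\ell,\ \varrho\theta^{-1}\left(k_1c^2|A\operatorname{dev}G|^2+k_2\alpha^2|J|^2\right)\right).
\end{aligned}
$$

Note that $W_\varsigma=\theta$ and $W_U\cdot\mathbf s=0$.

A *weak entropy solution* consists of a Lipschitz motion $x$ and a bounded $U$ such that:

- the first four rows of (28), with their initial data, hold in the sense of distributions;
- the last row holds in the same sense with "$\ge$";
- $\int W(U(t))\le\int W(U(0))$ for almost every $t$.

**Theorem 12.** *Assume (A1)–(A3), and let $\mathcal C\subset\mathbb R^3\times GL_+(3)^2\times\mathbb R^3\times\mathcal O$ be compact. There is $\tau_{\mathcal C}\in(0,\tau_0]$, independent of $c$, such that for $\tau\le\tau_{\mathcal C}$ every weak entropy solution with the data (A3) and with $(v,F,A,J,h)\in\mathcal C$ almost everywhere coincides on $[0,T]$ with the solution of Theorem 8. In particular, it satisfies (23) and (24).*

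We mark the smooth solution by a star. We write $\delta f=f-f^*$ and

$$
f(U|U^*)=f(U)-f(U^*)-f_U(U^*)\,\delta U .
$$

Since the Eulerian gradient of $v^*$ is uniformly bounded, we can enlarge $\mathcal C$, independently of $c$ and $\tau$, so that it contains the states of $U^*$. Also, $|\psi^*|\le C\tau$.

**Lemma 13.** *For every Lipschitz periodic function $\phi$,*

$$
\left|\int\phi\,\det(F|F^*)\right|\le C\|\nabla\phi\|_\infty\|\delta x\|\|\delta F\|. \tag{29}
$$

*Moreover, for small $\tau$,*

$$
\|\delta F\|\le C\left(\|\delta\psi\|+\|\delta P\|\right). \tag{30}
$$

*The constants may depend on $\mathcal C$, but not on $c$ or $\tau$.*

*Proof.* We have

$$
\det(F|F^*)=\int_0^1\left(\operatorname{cof}(F^*+s\,\delta F)-\operatorname{cof}F^*\right)ds:\nabla\delta x .
$$

Cofactors of gradients are divergence-free, so an integration by parts gives (29).

Inequality (30) is a periodic form of the stability of conformal maps, cf. [20], and has a direct proof. Put $Z=F(F^*)^{-1}$ and $d=|\operatorname{dev}(ZZ^T)^{-1}|$. We have $G=Z^{-T}G^*Z^{-1}+O(|\delta P|)$ and $G^*=(\rho^*)^{2/3}I+O(\tau)$. Hence

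$$
d\le C\left(|\delta\psi|+|\delta P|+\tau|Z-I|\right). \tag{31}
$$

The singular values of $Z$ differ by at most $Cd$. So $|Z-sR|\le Cd$ for some $s>0$ and $R\in SO(3)$. The function $\varphi(Z)=\det Z-\operatorname{tr}Z+2$ satisfies

$$
\varphi(sR)=(s+2)(s-1)^2+s(3-\operatorname{tr}R)\ge\tfrac12|sR-I|^2 .
$$

Since $\varphi'(I)=0$, we also have $|\varphi(Z)-\varphi(sR)|\le Cd(|Z-I|+d)$. Together these give

$$
|Z-I|^2\le8\varphi(Z)+Cd^2 .
$$

Multiply by $\det F^*$ and integrate. The function $\det F^*\varphi(Z)=\det(F|F^*)$ has integral zero by (29). Thus $\|Z-I\|\le C\|d\|$, and (31) yields (30) for small $\tau$. ∎

*Proof of Theorem 12.* A direct calculation gives

$$
W(U|U^*)=\tfrac12\varrho|\delta v|^2+\det F\,E_0(h|h^*)-p^*\det(F|F^*)+c^2\varrho\left(|\delta\psi|^2+2\psi^*\cdot\psi(U|U^*)\right).
$$

The function $\psi$ depends on $U$ only through $(F,P,\ell)$, and $|\delta\ell|\le C(|\delta\psi|+|\delta F|)$. By (30),

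$$
\int|\psi^*\cdot\psi(U|U^*)|\le C\tau\left(\|\delta\psi\|^2+\|\delta P\|^2\right).
$$

For small $\tau$, the term $\int\varrho|\delta\psi|^2$ absorbs the part with $\delta\psi$. This fixes $\tau_{\mathcal C}$. From here on, constants may depend on $c$, $\tau$ and $U^*$.

We have $E_0(h|h^*)\ge C^{-1}|\delta h|^2$ and $|\delta\varsigma|\le C(|\delta h|+|\delta F|)$. Using (29) with $\phi=p^*$, then (30) and Young's inequality, we obtain

$$
\|\delta U\|^2\le C\int W(U|U^*)+C'\left(\|\delta P\|^2+\|\delta x\|^2\right). \tag{32}
$$

Set $\pi=W_U(U)$. Since $\theta^*>0$, we may test (28) with $\pi^*$. Because $\operatorname{Div}\Xi=0$, the function $\mathcal L_F\pi^*$ is bounded, with

$$
\int\pi^*\cdot\mathcal L_F\pi^*=0,\qquad|\mathcal L_F\pi^*-\mathcal L_{F^*}\pi^*|\le C|\delta F| .
$$

The energy inequality for $U$ and energy conservation for $U^*$ give, for almost every $t$,

$$
\int W(U|U^*)(t)\le\int_0^t\!\!\int\left(-\partial_t\pi^*\cdot\delta U+\pi\cdot\mathcal L_F\pi^*-\pi^*\cdot\mathbf s\right).
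$$

By the symmetry of $W_{UU}$, we have $\partial_t\pi^*\cdot\delta U=(\mathcal L_{F^*}\pi^*+\mathbf s^*)\cdot\delta\pi+O(|\delta U|^2)$. As $\pi\cdot\mathbf s=0$, the right side therefore equals

$$
\int_0^t\!\!\int\left(\delta\pi\cdot\left(\mathcal L_F\pi^*-\mathcal L_{F^*}\pi^*+\delta\mathbf s\right)+O(|\delta U|^2)\right)\le C\int_0^t\|\delta U\|^2 .
$$

Since $\partial_t\delta x=\delta v$ and $\partial_t\delta P=\delta\mathbf s_P$, the last two terms of (32) obey the same bound. Hence $\|\delta U(t)\|^2\le C\int_0^t\|\delta U\|^2$, and Gronwall's lemma gives $\delta U=0$. ∎

## 6 Summary and conclusions

We have shown that both common forms of the GPR model approximate smooth NSF flows with the sharp error $O(\nu\tau)$. The stress and heat flux converge at the same rate after integration in time. The result holds for smooth solutions, whose existence is part of the statement, and for bounded weak entropy solutions. At a given viscosity, the modeling error thus decays like the inverse square of the shear wave speed, and the usual stress-free initialization does not lower this order.

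The analysis is restricted to periodic domains, finite times, and fixed ratios $\alpha/c$ and $\tau_2/\tau_1$. Solid walls, independent scalings of the two relaxation processes, and the convergence of discretizations remain to be studied.
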